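\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\form}{\mathrm{a}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\gh}{\nabla_{\mathbb{H}}}
\newcommand{\Per}{\mathrm{P}_{\mathbb{H}}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Spectral estimates of optimal order]{Spectral estimates of optimal order for the Heisenberg Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to universal factors, the remainder in the Berezin inequality for the Dirichlet Heisenberg Laplacian on any open set of finite measure. This gives inequalities with the sharp leading term and an explicit negative term of order $\lambda^{5/2}$, on cylinders and on arbitrary sets. A two-term asymptotic formula on Lipschitz domains shows that this order is optimal.
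\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\Omega\subset\R^3$ be a non-empty open set of finite measure, and put
\[
X_1:=\partial_{x_1}+\frac{x_2}{2}\,\partial_{x_3},\qquad X_2:=\partial_{x_2}-\frac{x_1}{2}\,\partial_{x_3},\qquad \gh:=(X_1,X_2).
\]
The Dirichlet Heisenberg Laplacian $\A(\Omega)=-X_1^2-X_2^2$ is the self-adjoint operator in $L^2(\Omega)$ obtained by closing the form
\[
\form[u]:=\int_\Omega|\gh u|^2\df x,\qquad u\in C_0^\infty(\Omega).
\]
Its spectrum consists of eigenvalues $\lambda_1\le\lambda_2\le\dots$, listed with multiplicity. Hansson and Laptev \cite{HL} established the bound
\begin{equation}\label{HL}
\Tr(\A(\Omega)-\lambda)_-=\sum_{j}(\lambda-\lambda_j)_+\le\frac{|\Omega|}{96}\,\lambda^3
\end{equation}
and showed that its two sides are asymptotically equal as $\lambda\to\infty$.

Kova\v r\'{\i}k, Ruszkowski and Weidl \cite{KRW1} subtracted a term of order $\lambda^2$ from the right side of \eqref{HL} for bounded domains. They also obtained a better order conditionally on a Hardy inequality for the Carnot--Carath\'eodory distance. For cylinders $\omega\times(a,b)$ they reached in \cite{KRW2} the order $\lambda^{2+1/(c+2)}$, where $c\in[2,4]$ is the Hardy constant of $\omega$. At best this is $\lambda^{9/4}$. Both papers leave the true order of the remainder open, and we know of no later improvement.

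For the Euclidean Laplacian, corrections with the order of the second Weyl term are known on arbitrary bounded sets for Riesz means of order at least $3/2$ \cite{GLW}. For means of order one, the corrections on general sets found by Frank, Larson and Pfeiffer \cite{FLP} and by Wang and Xie \cite{WX} are of smaller order.

We show that the true order for $\A(\Omega)$ is $\lambda^{5/2}$, and that a correction of this order needs no geometric hypothesis. Our main result, Theorem \ref{main}, is a two-sided estimate of the remainder in \eqref{HL}. It implies that
\begin{equation}\label{universal}
\Tr(\A(\Omega)-\lambda)_-\le\max\Big\{0,\ \frac{|\Omega|}{96}\,\lambda^3-\frac{|\Omega|^{3/4}}{1500}\,\lambda^{5/2}\Big\}
\end{equation}
for every open set of finite measure and all $\lambda\ge0$. On cylinders it yields a bound which is stronger than that of \cite{KRW2} at every $\lambda$ for which the trace is non-zero, see Corollary \ref{cyl}. In Theorem \ref{asymp} we identify the second asymptotic term on Lipschitz domains as a universal multiple of $\lambda^{5/2}$ times the horizontal perimeter.

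The proof of \eqref{HL} discards two non-negative quantities. The method of Kova\v r\'{\i}k and Weidl \cite{KW}, used in \cite{KRW1,KRW2}, retains one of them. We retain both. The first controls how far the density of the eigenfunctions falls below a fixed level. The second controls the gradient of this density, by a splitting into low and high energies of the kind used by Rumin \cite{Ru}. A Hardy or isoperimetric inequality can then be applied to a truncation of the density itself.

\section{\bf Notation and main results}

We write $x=(x',x_3)\in\R^2\times\R$ and denote the form domain of $\A(\Omega)$ by $S(\Omega)$. Functions are real-valued, and functions on $\Omega$ are extended by zero. For $\lambda,\mu>0$ let
\begin{align}
\D(\lambda)&:=\frac{|\Omega|}{96}\,\lambda^3-\Tr(\A(\Omega)-\lambda)_-,\notag\\
\B(\mu)&:=\inf_{w\in S(\Omega)}\int_\Omega\Big((1-w)^2+\frac1\mu\,|\gh w|^2\Big)\df x.\label{defB}
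\end{align}
One may think of $\B(\mu)$ as the effective volume of a boundary layer of width $\mu^{-1/2}$.

\begin{thm}\label{main}
Let $\Omega\subset\R^3$ be open and of finite measure. Then for all $\lambda>0$
\begin{equation}\label{main-eq}
\frac{\lambda^3}{192}\,\B(18\lambda)\ \le\ \D(\lambda)\ \le\ \frac{5\lambda^3}{96}\,\B(\lambda).
\end{equation}
\end{thm}

\begin{remark}
Since $\B(\lambda)\le18\,\B(18\lambda)$, the two bounds differ by a factor of at most $180$, whatever $\Omega$ and $\lambda$ are. The numerical constants in this paper are not claimed to be optimal.
\end{remark}

\subsubsection*{\bf Cylinders}
Let $\Omega=\omega\times(a,b)$ with $\omega\subset\R^2$ open and bounded. As in \cite{KRW2}, put
\[
\delta(x'):=\operatorname{dist}(x',\partial\omega),\qquad R:=\sup_\omega\delta,\qquad
l(\omega):=\inf_{0<\beta\le R}\frac{|\{x\in\Omega:\delta(x')<\beta\}|}{\beta}.
\]
Let $c$ be the smallest constant such that $\int_\omega u^2\delta^{-2}\le c^2\int_\omega|\nabla u|^2$ for all $u\in C_0^\infty(\omega)$. In \cite{KRW2} the set $\omega$ is simply connected and Lipschitz, in which case $2\le c\le4$.

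\begin{corollary}\label{cyl}
If $c<\infty$, then for all $\lambda\ge0$
\begin{equation}\label{cyl-eq}
\Tr(\A(\Omega)-\lambda)_-\le\max\Big\{0,\ \frac{|\Omega|}{96}\,\lambda^3-\frac{l(\omega)}{611\,c}\,\lambda^{5/2}\Big\}.
\end{equation}
For convex $\omega$ the subtracted term equals $|\Omega|\,\lambda^{5/2}/(1222R)$.
\end{corollary}

\begin{proof}
The trace vanishes for $\lambda\le\lambda_1$. For $\lambda>\lambda_1$ combine Theorem \ref{main} with Proposition \ref{boundary}(a) below, and note that $144\sqrt{18}<611$. For convex $\omega$ one has $c=2$ and $l(\omega)=|\Omega|/R$, see \cite[proof of Cor.~2.7]{KRW2}.
\end{proof}

\begin{remark}
Put $\alpha:=c/(c+2)$, so that $\alpha\ge1/2$ in the setting of \cite{KRW2}. The term subtracted in \cite[Thm.~2.3]{KRW2} can be written as
\[
\frac{l(\omega)\lambda^{5/2}}{96\,c}\ \frac{(2+2/\alpha)^{-\alpha}}{2(1+\alpha)}\ \Big(\frac{l(\omega)}{c\,|\Omega|\sqrt\lambda}\Big)^{\alpha}.
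\]
The middle factor decreases in $\alpha$ and equals $1/(3\sqrt6)$ at $\alpha=1/2$. Since $l(\omega)\le|\Omega|/R$, the whole term is at most
\[
\frac{l(\omega)\lambda^{5/2}}{705\,c}\,\big(cR\sqrt\lambda\big)^{-\alpha}.
\]
By \eqref{hardy} below, $cR\sqrt{\lambda_1}\ge1$. Hence \eqref{cyl-eq} is strictly stronger for all $\lambda>\lambda_1$.
\end{remark}

\subsubsection*{\bf General sets}
The horizontal Cheeger constant of $\Omega$ is
\[
h(\Omega):=\inf_{0\ne u\in C_0^\infty(\Omega)}\frac{\|\gh u\|_{L^1}}{\|u\|_{L^1}}.
\]

\begin{corollary}\label{general}
Let $\Omega\subset\R^3$ be open and of finite measure. Then
\[
\D(\lambda)\ge\frac{h(\Omega)\,|\Omega|}{1152}\,\lambda^{5/2}\qquad\text{for all }\lambda\ge\lambda_1 .
\]
Moreover \eqref{universal} holds, and for every $n\in\mathbb N$
\[
\sum_{j=1}^n\lambda_j\ge|\Omega|^{-1/2}\Big(\frac{8\sqrt2}{3}\,n^{3/2}+\frac1{20}\,n^{5/4}\Big).
\]
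\end{corollary}

\begin{proof}
The first bound follows from Theorem \ref{main} and Proposition \ref{boundary}(b). It implies \eqref{universal} by Lemma \ref{iso}, because $4608/\pi<1500$. For the last claim use $\sum_{j\le n}\lambda_j\ge n\lambda-\Tr(\A(\Omega)-\lambda)_-$ with $\lambda=(32n/|\Omega|)^{1/2}$. At this $\lambda$ the second entry of the maximum in \eqref{universal} is positive, and $32^{5/4}/1500>1/20$.
\end{proof}

\subsubsection*{\bf The second asymptotic term}
Let $\Omega$ be bounded with Lipschitz boundary, surface measure $\sigma$ and inner unit normal $\nn$. Regarding $X_i(p)$ as vectors in $\R^3$, define
\[
\xi(p):=\big(X_1(p)\cdot\nn(p),\ X_2(p)\cdot\nn(p)\big),\qquad \Per(\Omega):=\int_{\partial\Omega}|\xi(p)|\df\sigma(p).
\]
The number $\Per(\Omega)$ is the horizontal perimeter of $\Omega$.

\begin{thm}\label{asymp}
There is a universal constant $\kappa>0$ such that for every bounded open set $\Omega\subset\R^3$ with Lipschitz boundary
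\[
\Tr(\A(\Omega)-\lambda)_-=\frac{|\Omega|}{96}\,\lambda^3-\kappa\,\Per(\Omega)\,\lambda^{5/2}+o(\lambda^{5/2})\qquad\text{as }\lambda\to\infty.
\]
\end{thm}

\begin{remark}
Thus the exponent $5/2$ in \eqref{universal} and \eqref{cyl-eq} cannot be raised for any such set. Characteristic points, where $\xi=0$, are allowed. For a cylinder, $\Per(\Omega)=(b-a)|\partial\omega|+\int_\omega|x'|\df x'$. The constant $\kappa$ is the limit of the half-space quantity \eqref{kappa}; we do not evaluate it in closed form.
\end{remark}

\section{\bf Preliminaries}

\subsection{\bf The operator on the whole space}
The fields $X_1,X_2$ are left-invariant for the group law
\[
xy=\big(x'+y',\ x_3+y_3+\tfrac12(x_2y_1-x_1y_2)\big).
\]
Lebesgue measure is preserved by left and right translations and by inversion. The operator $H:=\A(\R^3)$ commutes with left translations and with rotations about the $x_3$-axis. It is homogeneous of degree two under the dilations $\eps\circ y:=(\eps y',\eps^2y_3)$. The next lemma is essentially known, see \cite{HL} and \cite[Sec.~3]{FaL}.

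\begin{lemma}\label{free}
Let $f$ be a bounded Borel function on $[0,\infty)$ with compact support, and let $k_f$ be the integral kernel of $f(H)$. For every $x\in\R^3$ and every unit vector $\nu\in\R^2$,
\begin{align}
\int_{\R^3}k_f(x,y)^2\df y&=\frac1{16}\int_0^\infty f(s)^2\,s\df s,\label{k0}\\
\int_{\R^3}|\nu\cdot\gh k_f(x,y)|^2\df y&=\frac1{32}\int_0^\infty f(s)^2\,s^2\df s,\label{k1}
\end{align}
where $\gh$ acts on $x$.
\end{lemma}

\begin{proof}
The Fourier transform in $x_3$ turns $H$ into the family of Landau Hamiltonians with field $\tau\in\R$. Their levels are $(2k-1)|\tau|$, and each Landau projection has diagonal $|\tau|/(2\pi)$. So the left side of \eqref{k0} equals
\[
\frac1{4\pi^2}\sum_{k\ge1}\int_\R f\big((2k-1)|\tau|\big)^2|\tau|\df\tau
=\frac1{2\pi^2}\cdot\frac{\pi^2}{8}\int_0^\infty f(s)^2s\df s .
\]
By left invariance $k_f(x,y)=g(y^{-1}x)$ with $g=k_f(\cdot,0)$, and the left side of \eqref{k1} is $\|\nu\cdot\gh g\|^2$. As $g$ is rotation invariant, this number does not depend on $\nu$. It therefore equals $\frac12\|\gh g\|^2=\frac12\|H^{1/2}g\|^2$. Now apply \eqref{k0} to the function $s^{1/2}f(s)$.
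\end{proof}

\subsection{\bf Local Riesz means}
For an open set $U\subset\R^3$ let $p^U_t(x,y)$ be the heat kernel of $\A(U)$. It is continuous on $U\times U$ and bounded above by the heat kernel $p_t$ of $H$. By the spectral theorem there are measures $m^U_x$ on $[0,\infty)$ such that $p_t^U(x,x)=\int\mathrm e^{-ts}\df m_x^U(s)$. The functions
\[
\rho_U(x,\lambda):=m_x^U\big([0,\lambda)\big),\qquad e_U(x,\lambda):=\int(\lambda-s)_+\df m^U_x(s)
\]
are the diagonals of the kernels of $\mathbf 1_{[0,\lambda)}(\A(U))$ and $(\lambda-\A(U))_+$. For $U=\R^3$ the measure is $s\df s/16$ by \eqref{k0}, so
\[
\rho_{\R^3}=\frac{\lambda^2}{32},\qquad e_{\R^3}=\frac{\lambda^3}{96},\qquad p_t(x,x)=\frac1{16t^2}.
\]
In particular $\mathrm e^{-t\A(\Omega)}$ has finite trace, which confirms that the spectrum is discrete. Taking $t=2/\lambda$ in $\rho_U\le\mathrm e^{t\lambda}p_t(x,x)$ gives
\begin{equation}\label{apriori}
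\rho_U(x,\lambda)\le\lambda^2/8,\qquad 0\le e_U(x,\lambda)\le\lambda^3/8 .
\end{equation}
Note also that
\begin{equation}\label{Dlocal}
\D(\lambda)=\int_\Omega\Big(\frac{\lambda^3}{96}-e_\Omega(x,\lambda)\Big)\df x .
\end{equation}
The following lemma adapts a standard localization argument, compare \cite{FG}.

\begin{lemma}\label{bulk}
For all $\varphi\in S(\Omega)$ and $\lambda>0$,
\[
-\frac{\lambda^2}{8}\,\form[\varphi]\le\int_\Omega\varphi^2\Big(\frac{\lambda^3}{96}-e_\Omega(x,\lambda)\Big)\df x\le\frac{\lambda^2}{32}\,\form[\varphi].
\]
\end{lemma}

\begin{proof}
By \eqref{apriori} and density we may take $\varphi\in C_0^\infty(\Omega)$. Let $(U,U')$ be either $(\Omega,\R^3)$ or $(\R^3,\Omega)$. Let $(u_i)$ be an orthonormal basis of the range of $E:=\mathbf 1_{[0,\lambda)}(\A(U))$. The product rule gives $\form[\varphi u_i]=\langle\varphi^2u_i,\A(U)u_i\rangle+\int|\gh\varphi|^2u_i^2$. Since $\varphi u_i\in S(U')$, it follows that
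\begin{align*}
\big\langle\varphi u_i,\varphi(\lambda-\A(U))u_i\big\rangle-\int|\gh\varphi|^2u_i^2
&=\lambda\|\varphi u_i\|^2-\form[\varphi u_i]\\
&\le\big\|(\lambda-\A(U'))_+^{1/2}\varphi u_i\big\|^2 .
\end{align*}
The operator $\varphi E$ is Hilbert--Schmidt, so we may sum over $i$. This yields
\[
\int\varphi^2e_U-\int|\gh\varphi|^2\rho_U\le\int\varphi^2e_{U'} .
\]
The two choices of $(U,U')$ give the two inequalities.
\end{proof}

\subsection{\bf Boundary estimates}
Here we prove the lower bounds on $\B$ which were used in the two corollaries.

\begin{prop}\label{boundary}
Let $\lambda\ge\lambda_1$.
\begin{enumerate}
\item[(a)] If $\Omega=\omega\times(a,b)$ and $c<\infty$, then $\B(18\lambda)\ge\dfrac{4\,l(\omega)}{3c\sqrt{18\lambda}}$.
\item[(b)] For every open $\Omega$ of finite measure, $\B(18\lambda)\ge\dfrac{h(\Omega)\,|\Omega|}{6\sqrt\lambda}$.
\end{enumerate}
\end{prop}

\begin{proof}
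(a) We use the Hardy inequality of \cite[Lemma 3.2]{KRW2},
\begin{equation}\label{hardy}
\int_\Omega u^2\delta^{-2}\df x\le c^2\,\form[u],\qquad u\in S(\Omega).
\end{equation}
It needs no regularity of $\omega$. Indeed, for $u\in C_0^\infty(\Omega)$ the function $\bar u(x'):=\|u(x',\cdot)\|_{L^2(\R)}$ satisfies $\bar u\,\nabla\bar u=\int u\,\gh u\df x_3$. Hence $|\nabla\bar u|^2\le\int|\gh u|^2\df x_3$, and the planar inequality for $\bar u$ gives \eqref{hardy}. In particular $\lambda_1\ge(cR)^{-2}$.

Put $\mu=18\lambda$ and $g(\beta)=(1+c^2\mu\beta^2)^{-1}$. Insert \eqref{hardy} into \eqref{defB} and minimize pointwise in $w$. Since $|\Omega|\ge l(\omega)R$, we get
\begin{align*}
\B(\mu)\ge\int_\Omega g(\delta)\df x
&=g(R)|\Omega|-\int_0^Rg'(\beta)\,|\{x\in\Omega:\delta<\beta\}|\df\beta\\
&\ge l(\omega)\int_0^Rg(\beta)\df\beta=\frac{l(\omega)}{c\sqrt\mu}\arctan\big(cR\sqrt\mu\big).
\end{align*}
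The last factor is at least $\arctan\sqrt{18}\ge\frac\pi2-\frac1{\sqrt{18}}>\frac43$.

(b) Write $h=h(\Omega)$. Testing the definition of $h$ with $u^2$ gives $h\|u\|^2\le2\|u\|\,\|\gh u\|$. Thus $h\le2\sqrt{\lambda_1}$, and $h/(6\sqrt\lambda)\le1/3$. For $w\in C_0^\infty(\Omega)$ let $z:=1-(1-w)^2\in C_0^\infty(\Omega)$. By the arithmetic-geometric mean inequality, as in the Modica--Mortola argument,
\[
(1-w)^2+\frac{|\gh w|^2}{18\lambda}\ge\frac{(1-w)^2}2+\frac{|1-w|\,|\gh w|}{3\sqrt\lambda}=\frac{|1-z|}2+\frac{|\gh z|}{6\sqrt\lambda}.
\]
The integral of the right side over $\Omega$ is at least
\[
\frac{h}{6\sqrt\lambda}\int_\Omega\big(|1-z|+|z|\big)\df x\ge\frac{h\,|\Omega|}{6\sqrt\lambda}.
\]
As $C_0^\infty(\Omega)$ is dense in $S(\Omega)$, this proves (b).
\end{proof}

The next lemma is a form of Pansu's isoperimetric inequality \cite{Pa}. To have an explicit constant we give the usual proof by the fundamental solution, compare \cite{CDG}.

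\begin{lemma}\label{iso}
One has $h(\Omega)\ge\frac\pi4|\Omega|^{-1/4}$.
\end{lemma}

\begin{proof}
In our normalization Folland's fundamental solution \cite{Fo} of $H$ and its gradient satisfy
\[
\Gamma(x)=\frac1{2\pi}\big(|x'|^4+16x_3^2\big)^{-1/2},\qquad|\gh\Gamma(x)|=\frac{|x'|}{\pi\,(|x'|^4+16x_3^2)} .
\]
Cylindrical coordinates and the Cauchy--Schwarz inequality give
\[
|\{|\gh\Gamma|>t\}|=(\pi t)^{-4/3}\,\pi\int_0^1s\sqrt{s-s^4}\df s\le\frac{\pi}{\sqrt{10}}\,(\pi t)^{-4/3}\le(\pi t)^{-4/3}.
\]
So the integral of $|\gh\Gamma|$ over any set of measure $|\Omega|$ is at most
\[
\int_0^\infty\min\{|\Omega|,(\pi t)^{-4/3}\}\df t=\frac4\pi|\Omega|^{1/4}.
\]
For $u\in C_0^\infty(\Omega)$ we have $u(x)=\int(\gh\Gamma)(x^{-1}y)\cdot\gh u(y)\df y$. Integrating $|u(x)|$ over $\Omega$ yields $\|u\|_{L^1}\le\frac4\pi|\Omega|^{1/4}\|\gh u\|_{L^1}$.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}

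Let $(v_j)$ be an orthonormal basis of $L^2(\Omega)$ with $\A(\Omega)v_j=\lambda_jv_j$. Fix $\lambda>0$, and let $n$ be the number of eigenvalues below $\lambda$. If $n=0$, the first inequality in \eqref{main-eq} follows from $\B\le|\Omega|$. In the next two subsections we therefore assume $n\ge1$.

\subsection{The sharp leading term}\label{lead}
Put $f(s):=(\lambda-s)_+^{1/2}$. By \eqref{k0}, $\|k_f(x,\cdot)\|^2=\lambda^3/96$ for every $x$, so Parseval's identity gives
\[
\sum_{j\ge1}\|f(H)v_j\|^2=\frac{|\Omega|}{96}\,\lambda^3 .
\]
Each $v_j$ lies in the form domain of $H$, and $\|H^{1/2}v_j\|^2=\lambda_j$. Hence
\[
\lambda-\lambda_j=\|f(H)v_j\|^2-\|(H-\lambda)_+^{1/2}v_j\|^2 .
\]
Summing over $j\le n$ we obtain the identity
\begin{equation}\label{identity}
\D(\lambda)=\sum_{j>n}\|f(H)v_j\|^2+\sum_{j\le n}\|(H-\lambda)_+^{1/2}v_j\|^2=:\D_1+\D_2 .
\end{equation}
For the Laplacian, compare \cite{FLP}.

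\subsection{The lower order term}\label{lower}
We estimate both sums in terms of
\[
V:=\frac{\sqrt{96}}{\lambda}\,(v_1,\dots,v_n):\Omega\to\R^n,\qquad\eta:=(1-|V|)_+\in[0,1].
\]

\emph{The first sum.} Let $P$ be the projection onto the span of $v_1,\dots,v_n$. Then $\D_1$ is the squared Hilbert--Schmidt norm of $(\mathbf 1_\Omega-P)f(H)$, that is,
\[
\D_1=\int_\Omega\Big\|k_f(x,\cdot)-f(H)\sum_{j\le n}v_j(x)\,v_j\Big\|^2_{L^2(\R^3)}\df x .
\]
The first function inside the norm has norm $(\lambda^3/96)^{1/2}$. Since $\|f(H)\|\le\sqrt\lambda$, the second has norm at most
\[
\Big(\lambda\sum_{j\le n}v_j(x)^2\Big)^{1/2}=(\lambda^3/96)^{1/2}\,|V(x)|.
\]
The triangle inequality therefore gives
\begin{equation}\label{D1}
\D_1\ge\frac{\lambda^3}{96}\int_\Omega\eta^2\df x .
\end{equation}

\emph{The second sum.} Let $\Pi:=\mathbf 1_{[0,4\lambda/3]}(H)$, and define $q\ge0$ by
\[
q(x)^2:=\frac{96}{\lambda^3}\sum_{j\le n}\big|\gh(1-\Pi)v_j(x)\big|^2 .
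\]
For $s\ge4\lambda/3$ we have $s-\lambda\ge s/4$, and so
\begin{equation}\label{D2}
\D_2\ge\frac14\sum_{j\le n}\|H^{1/2}(1-\Pi)v_j\|^2\ge\frac{\lambda^3}{96}\int_\Omega\frac{q^2}4\df x .
\end{equation}
The low energy parts are bounded pointwise. By Bessel's inequality and \eqref{k1}, for almost every $x$ and all unit vectors $\nu\in\R^2$,
\begin{equation}\label{bessel}
\sum_{j\le n}|\nu\cdot\gh\Pi v_j(x)|^2\le\frac1{32}\int_0^{4\lambda/3}s^2\df s=\frac{\lambda^3}{96}\cdot\frac{64}{27}.
\end{equation}
Write $v_j=\Pi v_j+(1-\Pi)v_j$. The triangle inequality in $\R^n$ shows that
\[
|\nu_1X_1V+\nu_2X_2V|\le\sqrt\lambda\,\big(\sqrt{64/27}+q\big).
\]
Approximating $|V|$ by $(|V|^2+\eps^2)^{1/2}-\eps$, one sees that $|V|\in S(\Omega)$, with $X_i|V|=|V|^{-1}V\cdot X_iV$ where $V\ne0$ and $X_i|V|=0$ elsewhere. At each point choose $\nu$ parallel to $\gh|V|$. With the Cauchy--Schwarz inequality we obtain, almost everywhere,
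\begin{equation}\label{grad}
\frac{\big|\gh|V|\big|^2}{\lambda}\le\Big(\sqrt{\frac{64}{27}}+q\Big)^2\le\Big(\frac{128}{27}+4\Big)\Big(\frac12+\frac{q^2}4\Big)\le9\,\Big(\frac12+\frac{q^2}4\Big).
\end{equation}

\emph{The test function.} Set $w:=1-\eta^2$ in $\Omega$. The function $t\mapsto1-(1-t)_+^2$ vanishes at $0$ and has a bounded continuous derivative on $[0,\infty)$. Hence $w\in S(\Omega)$ and $\gh w=2\eta\,\gh|V|$. From \eqref{grad} and $0\le\eta\le1$,
\[
(1-w)^2+\frac{|\gh w|^2}{18\lambda}\le\eta^4+2\eta^2\Big(\frac12+\frac{q^2}4\Big)\le2\Big(\eta^2+\frac{q^2}4\Big).
\]
Integrate over $\Omega$ and use \eqref{identity}, \eqref{D1} and \eqref{D2}. The result is
\[
\B(18\lambda)\le\frac{192}{\lambda^3}\,\D(\lambda),
\]
which is the first inequality in \eqref{main-eq}.

\subsection{The reverse inequality}
Now let $w$ be the unique minimizer in \eqref{defB} for $\mu=\lambda$. Truncation to $[0,1]$ does not increase the functional, so $0\le w\le1$. The Euler--Lagrange equation, tested with $w$, reads $\form[w]=\lambda\int_\Omega w(1-w)$. Consequently $\B(\lambda)=\int_\Omega(1-w)$.

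Insert $1=(1-w^2)+w^2$ into \eqref{Dlocal}. Use $e_\Omega\ge0$ in the first part and Lemma \ref{bulk} in the second. Then
\begin{align*}
\D(\lambda)&\le\frac{\lambda^3}{96}\int_\Omega(1-w^2)\df x+\frac{\lambda^2}{32}\,\form[w]\\
&=\frac{\lambda^3}{96}\int_\Omega(1-w)(1+4w)\df x\le\frac{5\lambda^3}{96}\,\B(\lambda).
\end{align*}
Theorem \ref{main} is proved. \qed

\begin{remark}
Sections \ref{lead} and \ref{lower} use the Heisenberg structure only through Lemma \ref{free}, so they apply to the Dirichlet Laplacian on an open set $\Omega\subset\R^d$ of finite measure. Replace $\lambda^3/96$ by $L_d\lambda^{1+d/2}$, where $L_d=(2\pi)^{-d}\int(1-|\zeta|^2)_+\df\zeta$, and replace the cutoff $4\lambda/3$ by $\frac{d+4}{d+2}\lambda$. The factor $1/4$ in \eqref{D2} becomes $2/(d+4)$. The number $64/27$ in \eqref{bessel} becomes $\frac12\big(\frac{d+4}{d+2}\big)^{1+d/2}<\frac32$. Hence $18$ may be replaced by $d+10$, and the proof of Proposition \ref{boundary}(b) gives, for $\lambda\ge\lambda_1$,
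\[
\Tr(-\Delta_\Omega-\lambda)_-\le L_d|\Omega|\lambda^{1+d/2}\Big(1-\frac{h}{\sqrt{8(d+10)\lambda}}\Big).
\]
Here $h$ is the Euclidean Cheeger constant, and $h\ge d\,(|B_1|/|\Omega|)^{1/d}$ with $B_1$ the unit ball. This correction has the order of the second Weyl term.
\end{remark}

\section{\bf Proof of Theorem \ref{asymp}}

Lemma \ref{bulk} reduces the problem to a layer of width $L\lambda^{-1/2}$, in which we compare $\Omega$ with half-spaces. For the Laplacian on Lipschitz domains, comparisons of this kind were made by Brown \cite{Br} for the heat trace and by Frank and Larson \cite{FL} for Riesz means. For $s,L>0$ define
\begin{equation}\label{kappa}
e_+(s):=e_{\{y_1>-s\}}(0,1),\qquad\kappa(L):=\int_0^L\Big(1-\frac{s^2}{L^2}\Big)\Big(\frac1{96}-e_+(s)\Big)\df s,
\end{equation}
and put $e_+(\infty):=1/96$.

\subsection{The boundary layer}

\begin{lemma}\label{conv}
Let $r>0$, $\xi\in\R^2$ and $U=\{y:r+\xi\cdot y'>0\}$. Let $U_k$ be open sets. Suppose that each compact subset of $U$ lies in $U_k$ for large $k$, and that each point outside $\overline U$ lies outside $U_k$ for large $k$. Then $e_{U_k}(0,1)\to e_+(r/|\xi|)$.
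\end{lemma}

\begin{proof}
Let $Y$ be the diffusion generated by $X_1^2+X_2^2$ and started at $0$. Its paths are continuous, and $Y'$ is a multiple of planar Brownian motion. The Dirichlet semigroup of an open set $W\ni0$ is that of the diffusion killed at the exit time $\tau_W$, and Hunt's formula holds (see \cite[Sec.~4.4]{FOT} and \cite{CG}):
\[
p_t^W(0,0)=p_t(0,0)-\mathbb E\big[p_{t-\tau_W}(Y_{\tau_W},0);\ \tau_W<t\big].
\]
If $T<\tau_U$, then $Y([0,T])$ is a compact subset of $U$, so $\liminf\tau_{U_k}\ge\tau_U$. If $\tau_U<\infty$, then almost surely $r+\xi\cdot Y'$ is negative at times arbitrarily soon after $\tau_U$. Hence $\tau_{U_k}\to\tau_U$ almost surely.

Extend $p_s(y,0)$ by zero to $s\le0$. By the Gaussian upper bound \cite[Ch.~IV]{VSC}, this function of $(s,y)$ is bounded and continuous for $y$ outside any fixed neighbourhood of $0$. Dominated convergence gives $p_t^{U_k}(0,0)\to p_t^U(0,0)$ for all $t>0$. By the continuity theorem for Laplace transforms, $m_0^{U_k}\to m_0^U$ vaguely on $[0,\infty)$. Thus $e_{U_k}(0,1)\to e_U(0,1)$, and this limit equals $e_+(r/|\xi|)$ by rotation invariance.
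\end{proof}

Let $d$ be the signed Euclidean distance to $\partial\Omega$, positive in $\Omega$. Fix $L>0$, and put
\[
\eps:=\lambda^{-1/2},\qquad\varphi:=\min\{1,d/(L\eps)\}\in H_0^1(\Omega)\subset S(\Omega).
\]
By Rademacher's theorem, $\sigma$-almost every $p\in\partial\Omega$ satisfies $d(p+z)=\nn(p)\cdot z+o(|z|)$ as $z\to0$. Fix such a $p$ and a vector $v$ with $r:=\nn(p)\cdot v>0$. Let $x_\eps:=p+\eps v$. The group law gives
\[
x_\eps(\eps\circ y)=p+\eps\big(v+y_1X_1(p)+y_2X_2(p)\big)+O(\eps^2),
\]
so $\eps^{-1}d\big(x_\eps(\eps\circ y)\big)\to r+\xi(p)\cdot y'$ locally uniformly in $y$. Hence Lemma \ref{conv} applies to the sets $\Omega_\eps:=\{y:x_\eps(\eps\circ y)\in\Omega\}$ along any sequence $\eps\to0$. By left invariance and homogeneity,
\begin{equation}\label{blowup}
\lambda^{-3}e_\Omega(x_\eps,\lambda)=e_{\Omega_\eps}(0,1)\to e_+\big(r/|\xi(p)|\big),\qquad d(x_\eps)/\eps\to r .
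\end{equation}

To integrate these limits, take a finite continuous partition of unity near $\partial\Omega$, subordinate to charts in which $\Omega$ lies above a Lipschitz graph in the direction of a unit vector $\theta$. In such a chart every point with $0<d<L\eps$ has the form $x=p+\eps s\theta$ with $p\in\partial\Omega$ and $0<s<CL$, where $C$ does not depend on $\eps$. In terms of $r=s\,\nn(p)\cdot\theta$ the volume element is $\eps\df r\df\sigma(p)$. By \eqref{apriori}, \eqref{blowup} and dominated convergence,
\begin{equation}\label{layer}
\eps^{-1}|\{0<d<L\eps\}|\to L\,\sigma(\partial\Omega)
\end{equation}
and
\begin{equation}\label{G}
\lambda^{-5/2}\int_\Omega(1-\varphi^2)\Big(\frac{\lambda^3}{96}-e_\Omega(x,\lambda)\Big)\df x\to G_\Omega(L),
\end{equation}
where
\begin{align*}
G_\Omega(L)&:=\int_{\partial\Omega}\int_0^L\Big(1-\frac{r^2}{L^2}\Big)\Big(\frac1{96}-e_+\big(r/|\xi|\big)\Big)\df r\df\sigma\\
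&=\int_{\{\xi\ne0\}}|\xi|\,\kappa\big(L/|\xi|\big)\df\sigma .
\end{align*}

\subsection{The interior and the limit $L\to\infty$}
We have $|\gh d|^2\le M:=1+\frac14\sup_\Omega|x'|^2$ almost everywhere in $\Omega$. Therefore $\form[\varphi]\le M(L\eps)^{-2}|\{0<d<L\eps\}|$. Combining \eqref{Dlocal}, Lemma \ref{bulk}, \eqref{layer} and \eqref{G}, we find
\begin{equation}\label{almost}
\limsup_{\lambda\to\infty}\big|\lambda^{-5/2}\D(\lambda)-G_\Omega(L)\big|\le\frac{M\,\sigma(\partial\Omega)}{8L}.
\end{equation}
In particular
\[
|G_\Omega(L)-G_\Omega(L')|\le\frac{M\,\sigma(\partial\Omega)}8\Big(\frac1L+\frac1{L'}\Big)\qquad\text{for all }L,L'>0 .
\]
Apply this to the cylinder $Z=\{|x'|<1\}\times(0,T)$. There $M=5/4$ and $\sigma(\partial Z)=2\pi(T+1)$. Since $|\xi|=1$ on the lateral surface, $G_Z(L)-2\pi T\kappa(L)$ does not depend on $T$. Dividing by $2\pi T$ and letting $T\to\infty$ gives
\[
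|\kappa(L)-\kappa(L')|\le\frac5{32}\Big(\frac1L+\frac1{L'}\Big).
\]
So $\kappa:=\lim_{L\to\infty}\kappa(L)$ exists, and $|\kappa(L)-\kappa|\le5/(32L)$. For a general $\Omega$ it follows that
\[
|G_\Omega(L)-\kappa\,\Per(\Omega)|\le\frac5{32L}\int_{\partial\Omega}|\xi|^2\df\sigma .
\]
Letting $L\to\infty$ in \eqref{almost}, we conclude that $\lambda^{-5/2}\D(\lambda)\to\kappa\,\Per(\Omega)$. This limit is positive by \eqref{universal}, so $\kappa>0$. \qed

\end{document}
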